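\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\zug}[1]{\langle#1\rangle}
\newcommand{\Af}{\mathcal{A}}
\newcommand{\Ef}{\mathcal{E}}
\newcommand{\ctls}{CTL$^\star$\xspace}
\newcommand{\bfls}{BFL$^\star$\xspace}
\newcommand{\ebflso}{$\exists$BFL$^\star_1$\xspace}
\newcommand{\abflso}{$\forall$BFL$^\star_1$\xspace}
\newcommand{\elflo}{$\exists$LFL$_1$\xspace}
\newcommand{\alflo}{$\forall$LFL$_1$\xspace}
\newcommand{\sub}{\mathit{sub}}
\newcommand{\type}{\mathit{type}}
\newcommand{\ext}{\mathit{ext}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\Reach}{\mathsf{Reach}}

\title{Model Checking Flow Logic: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

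\begin{document}
\maketitle

\begin{abstract}
The flow logic \bfls of Kupferman and Vardi adds to \ctls assertions about the flow through a vertex of a network, and quantifiers over flow functions. Their main result is that model checking \bfls is PSPACE-complete, even for linear formulas with no atomic propositions. The known proof rests on the complexity theory of \ctls and LTL, adapted to finite paths and to a single atomic proposition.

We give a short proof that uses no result about temporal logics. The upper bound is one deterministic recursion, which builds paths backwards from their targets. The lower bound observes that in a suitable network a flow is just a labeling of the vertices by numbers, and writes the run of a Turing machine in these numbers using a single until operator. The same two constructions show that, for a fixed formula, the problem is complete for $\Theta_2^P$. This closes the gap between the known NP and co-NP lower bounds and the ${\rm P}^{\rm NP}$ upper bound.
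\end{abstract}

\section{Introduction}

In a \emph{flow network}, some commodity is sent from a source to targets along edges of bounded capacity. The classical question is how much can be sent. Kupferman and Vardi~\cite{KV19} introduced the logic \bfls in order to ask more detailed questions, which combine the amount of flow with the structure of the network. For example, $\Ef AX(\geq 3)$ says that some flow supplies three units or more to each successor of the source. The logic has the operators of \ctls, evaluated on finite paths, together with flow propositions such as $\geq 3$ and flow quantifiers such as $\Ef$.

The central result of~\cite{KV19} is that deciding whether a network satisfies a \bfls formula is PSPACE-complete. The argument given there is brief because it delegates the work. Its upper bound guesses flows and calls a \ctls model checker~\cite{EL87}, which in turn calls a polynomial-space procedure for LTL~\cite{SC85}. Its lower bound is inherited from these logics. For formulas without atomic propositions, it needs the further fact that LTL remains hard with one proposition (see~\cite{DS02}). All these results concern infinite paths, and have to be carried over to finite ones.

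We prove the theorem from the definitions. Our contribution has three parts. (1)~For the upper bound, we give a recursion on the formula whose correctness is the semantics of the operators, read from the end of a path. It involves no automata on infinite words, no consistency or eventuality conditions, and no nondeterminism. (2)~For the lower bound, we let flow values be the letters of a Turing-machine computation. A vertex has only one flow value, so no formula is needed to say that a position holds exactly one letter, and there are no propositions to encode in binary or to eliminate later. One reduction gives the strongest form of the bound in~\cite{KV19}: a fixed network, a linear formula, and no atomic propositions. (3)~We reuse both constructions to rederive the bounds of~\cite{KV19} on the \emph{network complexity}, where the formula is fixed, and to determine this complexity exactly. The proof of the main theorem, parts (1) and~(2), is all in Section~\ref{mc}. Part~(3) is in Section~\ref{nc}.

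\subsection*{Related work}
The earlier work closest to ours falls into three groups: (1)~algorithms for temporal logics, (2)~lower bounds for them, and (3)~logics that quantify over labelings. The individual techniques we use are classical, and we credit them here. The simplification comes from applying them to flow logic directly.

Evaluating state subformulas recursively is the method of Emerson and Lei~\cite{EL87}. That the truth values of LTL subformulas can be computed deterministically, backwards along a finite trace, is well known. It underlies the algorithm of Ro\c{s}u and Havelund~\cite{RH01} and the reversal technique in~\cite{ZPV19}. We search a large graph by the halving argument of Savitch~\cite{Sav70}, which we include.

Comparing consecutive configurations by a stack of $X$ operators goes back to Sistla and Clarke~\cite{SC85}. De Giacomo and Vardi~\cite{DV13} establish PSPACE-completeness of LTL on finite traces. The idea that flow can stand in for a proposition appears in~\cite[Theorem~5.2]{KV19}, where it encodes one bit. We let it encode a whole alphabet.

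Finally, Lemma~\ref{labeling} below shows that a flow quantifier can act as a quantifier over vertex labelings. Such quantifiers are studied by Laroussinie and Markey~\cite{LM14} for quantified CTL. Their fixed-formula results also feature classes with logarithmically many oracle queries, and are the nearest analogue of Section~\ref{nc}.

\section{The Flow Logic \bfls}

We recall the definitions of~\cite{KV19}. A \emph{flow network} $N=\zug{AP,V,E,c,\rho,s,T}$ consists of a finite directed graph $\zug{V,E}$, capacities $c:E\to\N$, a labeling $\rho:V\to 2^{AP}$ by atomic propositions, a source $s$ with no incoming edges, and a set $T\subseteq V\setminus\{s\}$ of targets with no outgoing edges. Every target is reachable from $s$, and every vertex can reach a target. Self-loops and capacity $0$ are permitted, and numbers are written in binary.

A \emph{flow} is a function $f:E\to\N$ with $f\leq c$ such that inflow equals outflow at each vertex outside $T\cup\{s\}$. We write $f(v)$ for the inflow of $v$ when $v\neq s$, and $f(s)$ for the outflow of $s$. A \emph{target $v$-path} is a finite path from $v$ to a target. It may repeat vertices, and it may use edges that carry no flow.

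\emph{State formulas} $\varphi$ and \emph{path formulas} $\psi$ are generated as follows, for $p\in AP$ and $\gamma\in\N$:
\begin{align*}
\varphi &::= p \;\mid\; {>\gamma} \;\mid\; {\geq\gamma} \;\mid\; \neg\varphi \;\mid\; \varphi\vee\varphi \;\mid\; A\psi \;\mid\; \Af\varphi,\\
\psi &::= \varphi \;\mid\; \neg\psi \;\mid\; \psi\vee\psi \;\mid\; X\psi \;\mid\; \psi U\psi.
\end{align*}
Given a flow $f$, state formulas are evaluated at a vertex $v$, and path formulas on a target path $\pi=v_0,\ldots,v_k$, with suffixes $\pi^i=v_i,\ldots,v_k$. Negation and disjunction are as usual, and:
\begin{itemize}
\item $v,f\models p$ iff $p\in\rho(v)$. The formulas $>\gamma$ and $\geq\gamma$ compare $f(v)$ with $\gamma$.
\item $v,f\models A\psi$ iff $\pi,f\models\psi$ for every target $v$-path $\pi$.
\item $v,f\models\Af\varphi$ iff $v,f'\models\varphi$ for every flow $f'$.
\item $\pi,f\models\varphi$ iff $v_0,f\models\varphi$, for a state formula $\varphi$.
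\item $\pi,f\models X\alpha$ iff $k\geq 1$ and $\pi^1,f\models\alpha$.
\item $\pi,f\models\alpha U\beta$ iff some $j\leq k$ has $\pi^j,f\models\beta$ and $\pi^i,f\models\alpha$ for all $i<j$.
\end{itemize}
We abbreviate $\neg A\neg$ by $E$, $\neg\Af\neg$ by $\Ef$, and $(\geq\gamma)\wedge\neg(>\gamma)$ by $(=\gamma)$. A \bfls formula is a state formula in which every flow proposition lies under a flow quantifier, so its truth does not depend on $f$. We write $N\models\varphi$ if it holds at $s$.

The fragments \ebflso and \abflso consist of the formulas $\Ef\xi$ and $\Af\xi$, respectively, where $\xi$ has no flow quantifiers. The fragments \elflo and \alflo consist of the formulas $\Ef A\psi$ and $\Af A\psi$, respectively, where $\psi$ has no quantifiers at all. In the fragment BFL, each $X$ and $U$ comes directly after $A$ or $E$.

\section{Model Checking}\label{mc}

The model-checking problem has input $N$ and $\varphi$, and asks whether $N\models\varphi$. This section proves the following result, which combines Theorems~5.1 and~5.2 of~\cite{KV19}.

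\begin{thm}\label{main}
Model checking \bfls is PSPACE-complete. It is PSPACE-hard even on one fixed network, for \alflo formulas that have no atomic propositions.
\end{thm}

\subsection{The upper bound}

Fix a flow $f$ and a path formula $\psi$, and let $\sub(\psi)$ be the set of subformulas of $\psi$, including $\psi$ itself. The \emph{type} of a target path $\pi$ is
$\type(\pi)=\{\alpha\in\sub(\psi) : \pi,f\models\alpha\}$.
When a vertex is added at the front of a path, the new type is determined by that vertex and the old type. To spell this out, for $v\in V$ and $S\subseteq\sub(\psi)$ define $S'=\ext(v,S)$ bottom-up. A state formula $\xi\in\sub(\psi)$ is in $S'$ iff $v,f\models\xi$. For the remaining subformulas,
\begin{align*}
\neg\alpha\in S' &\iff \alpha\notin S', &
\alpha\vee\beta\in S' &\iff \alpha\in S' \text{ or } \beta\in S',\\
X\alpha\in S' &\iff \alpha\in S, &
\alpha U\beta\in S' &\iff \beta\in S' \text{ or } (\alpha\in S' \text{ and } \alpha U\beta\in S).
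\end{align*}
Let $G_{\psi,f}$ be the graph whose nodes are a \emph{root} and the pairs $(v,S)$. It has an arc from the root to $(t,\ext(t,\emptyset))$ for each $t\in T$, and an arc from $(u,S)$ to $(v,\ext(v,S))$ for each $S$ and each edge $\zug{v,u}\in E$.

\begin{lem}\label{types}
We have $v,f\models A\psi$ iff no node $(v,S)$ with $\psi\notin S$ is reachable from the root of $G_{\psi,f}$.
\end{lem}

\begin{proof}
For a target path $v\pi$ with $\pi$ nonempty, the rules above restate the semantics. Thus $\type(v\pi)=\ext(v,\type(\pi))$, by induction on subformulas. On a one-vertex path $t$, the formula $X\alpha$ is false and $\alpha U\beta$ is equivalent to $\beta$, so likewise $\type(t)=\ext(t,\emptyset)$. Hence a nonempty walk from the root spells a target path backwards, and ends in the pair formed by the first vertex and the type of this path. Every target path is spelled by such a walk.
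\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
We define a procedure $\Sat(v,f,\xi)$ that decides whether $v,f\models\xi$, and run it on $s$, the zero flow, and the input formula $\varphi$. Propositions and Boolean connectives are handled by their definitions. For the quantifiers, let
\begin{align*}
\Sat(v,f,\Af\xi) &\iff \Sat(v,f',\xi)\ \text{ for all flows } f',\\
\Sat(v,f,A\psi) &\iff \neg\Reach_m(\mathit{root},(v,S))\ \text{ for all } S\subseteq\sub(\psi)\setminus\{\psi\},
\end{align*}
where $m=|V|+|\sub(\psi)|$ and, for nodes $x,y$ of $G_{\psi,f}$,
\begin{align*}
\Reach_{j+1}(x,y) &\iff \Reach_j(x,z) \text{ and } \Reach_j(z,y)\ \text{ for some node } z,\\
\Reach_0(x,y) &\iff x=y, \text{ or there is an arc from } x \text{ to } y.
\end{align*}
Each ``for all'' and ``for some'' is a loop that reuses its space. The graph is never stored: an arc is tested by computing $\ext$, which calls $\Sat$ on the state subformulas of $\psi$.

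By induction, $\Reach_j(x,y)$ says that there is a walk of length at most $2^j$ from $x$ to $y$. As $G_{\psi,f}$ has at most $2^m$ nodes, Lemma~\ref{types} shows that $\Sat$ is correct.

Let $\ell$ be the size of the input. Along the recursion stack, each call to $\Sat$ has a shorter formula than the previous one, and at most $m+1=O(\ell)$ calls to $\Reach$ lie between the two. So the stack has depth $O(\ell^2)$. Each call stores a bounded number of flows, nodes, subformulas and counters, of $O(\ell)$ bits each. The procedure thus runs in space $O(\ell^3)$.
\end{proof}

\subsection{The lower bound}

Let $H$ be a directed graph with a nonempty vertex set $W$, and let $\kappa:W\to\N$. The network $N(H,\kappa)$ is obtained by giving the edges of $H$ capacity $0$ and adding a source $s$, a target $t$, and edges $\zug{s,u}$ and $\zug{u,t}$ of capacity $\kappa(u)$ for each $u\in W$. It has no atomic propositions. Its target $s$-paths are the nonempty walks in $H$, with $s$ and $t$ attached at the ends.

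\begin{lem}\label{labeling}
The restrictions to $W$ of the flows in $N(H,\kappa)$ are exactly the labelings $\lambda:W\to\N$ with $\lambda\leq\kappa$. Moreover, $f(t)=\sum_{u\in W}f(u)$ for every flow $f$.
\end{lem}

\begin{proof}
The edges of $H$ carry nothing. So a flow is an independent choice, for each $u\in W$, of an amount $f(u)\leq\kappa(u)$ to be sent along $s,u,t$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Fix a PSPACE-complete language $L$, and a deterministic one-tape Turing machine $M$ that decides the complement of $L$ in polynomial space. Given an input $x$, take $n\geq 3$, polynomial in $|x|$, such that the input and the head stay within cells $2,\ldots,n-1$. Write a configuration as a word of length $n$, in which each letter gives the content of a cell and, if the head is there, the state. Number these letters $\Gamma=\{1,\ldots,k\}$. Let a halting configuration repeat forever, and concatenate the configurations of the run into one infinite word $w_1w_2\cdots$.

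The next letter in a cell depends only on the current letters in that cell and its two neighbors. So there is a function $g:\Gamma^3\to\Gamma$, depending only on $M$, such that
\begin{equation}\label{rec}
w_{i+n+1}=g(w_i,w_{i+1},w_{i+2})\qquad\text{for all } i\geq 1.
\end{equation}
This also holds where two configurations meet, since the letters on both sides of the seam are blanks without the head. The letters $w_1,\ldots,w_{n+1}$ are the initial configuration followed by a blank. The machine accepts $x$ iff some $w_j$ belongs to the set $\Gamma_{\mathit{acc}}$ of letters that carry an accepting state.

Let $N=N(H,\kappa)$, where $H$ is the complete directed graph on $\Gamma$, with self-loops, and $\kappa\equiv k$. This network does not depend on $x$. Let
\[
\psi_x=X(\mathit{init}\wedge(\mathit{step}\ U\ \mathit{acc})),
\]
where
\begin{align*}
\mathit{init}&=\bigwedge_{i=1}^{n+1}X^{i-1}(=w_i), \qquad\qquad
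\mathit{acc}=\bigvee_{a\in\Gamma_{\mathit{acc}}}(=a),\\
\mathit{step}&=\bigvee_{a,b,d\in\Gamma}\bigl((=a)\wedge X(=b)\wedge XX(=d)\wedge X^{n+1}(=g(a,b,d))\bigr).
\end{align*}
The formula $\psi_x$ can be written down in polynomial time. We claim that $M$ accepts $x$ iff some flow and some target $s$-path satisfy $\psi_x$. It follows that $x\in L$ iff $N\models\Af A\neg\psi_x$, as required.

Suppose that $w_j\in\Gamma_{\mathit{acc}}$. By Lemma~\ref{labeling}, there is a flow with $f(a)=a$ for all $a\in\Gamma$. Under this flow, the path $s,w_1,\ldots,w_{j+n},t$ satisfies $\mathit{init}$ at position $1$ and $\mathit{acc}$ at position $j$. By~\eqref{rec}, it satisfies $\mathit{step}$ at positions $1,\ldots,j-1$. So it satisfies $\psi_x$.

Conversely, suppose that a flow $f$ and a path $s,v_1,v_2,\ldots$ satisfy $\psi_x$. Let $j\geq 1$ be such that $\mathit{acc}$ holds at position $j$ and $\mathit{step}$ holds at positions $1,\ldots,j-1$. By $\mathit{init}$, the numbers $f(v_1),f(v_2),\ldots$ agree with $w_1,w_2,\ldots$ in the first $n+1$ places. By $\mathit{step}$, they obey the recurrence~\eqref{rec} for all $i<j$. By induction, they agree in the first $j+n$ places. In particular $w_j=f(v_j)\in\Gamma_{\mathit{acc}}$, and $M$ accepts $x$.
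\end{proof}

\begin{rem}
The last paragraph uses nothing about the network. The proof therefore remains valid if the edges of capacity $0$ are given positive capacities.
\end{rem}

\section{Network Complexity}\label{nc}

We now fix the formula and let only the network vary. For this setting, \cite{KV19} gives a ${\rm P}^{\rm NP}$ upper bound and NP and co-NP lower bounds, and leaves the exact complexity open. Recall that $\Theta_2^P\subseteq{\rm P}^{\rm NP}$ is the class of problems solvable in polynomial time with one round of parallel queries to an NP oracle. Buss and Hay~\cite{BH91} showed that any constant number of rounds gives the same class.

\begin{thm}\label{ncup}
The network complexity of \bfls is in $\Theta_2^P$. For \ebflso it is in NP, and for \abflso it is in co-NP.
\end{thm}

\begin{proof}
Consider a fixed state formula $\xi$. Suppose that we are given a flow $f$ and, for each subformula $\Af\xi'$ of $\xi$, a table of the vertices that satisfy it. These tables do not depend on $f$. We can then evaluate $\xi$ at all vertices in polynomial time, bottom-up, by Lemma~\ref{types}: each graph $G_{\psi,f}$ now has $O(|V|)$ nodes, and can be built and searched explicitly.

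Given the tables, the question whether some flow makes $\xi$ true (or false) at $v$ is therefore in NP. This proves the claims for the two fragments. For a general formula, we fill in the tables from the inside out, with one round of $|V|$ parallel queries for each flow quantifier, and then evaluate the formula under the zero flow.
\end{proof}

The lower bounds all come from Lemma~\ref{labeling}. We treat \alflo separately from \elflo, because the negation of $\Ef A\psi$ is $\Af E\neg\psi$, which is not an \alflo formula.

\begin{thm}\label{nclow}
The network complexity is NP-hard for \elflo, co-NP-hard for \alflo, and $\Theta_2^P$-hard for BFL. None of these bounds needs atomic propositions. In particular, the network complexity of \bfls is $\Theta_2^P$-complete.
\end{thm}

\begin{proof}
For \elflo, we reduce from 3-colorability, which is NP-complete~\cite{GJS76}. Let $H$ be any orientation of a simple graph with at least two vertices, and consider $N(H,3)$. The formulas
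\[
\Ef AX\bigvee_{a=1}^{3}\bigl((=a)\wedge\neg X(=a)\bigr)
\qquad\text{and}\qquad
\chi=\Ef AX\bigvee_{a=1}^{3}\bigl((=a)\wedge\neg EX(=a)\bigr)
\]
are in \elflo and BFL, respectively. Both say that under some flow, every vertex of $H$ has a value in $\{1,2,3\}$ that differs from the values of its successors. Such a flow is a proper coloring. Conversely, by Lemma~\ref{labeling} a proper coloring is realized by a flow, and $f(t)$, being the sum of the colors, exceeds each of them.

For \alflo, we use the following problem, which is NP-complete~\cite{FHW80}. Given a directed graph and distinct vertices $a_1,b_1,a_2,b_2$, decide whether there are vertex-disjoint paths from $a_1$ to $b_1$ and from $a_2$ to $b_2$. Let $H$ be the graph with the edge $\zug{b_1,a_2}$ added. Let $\kappa$ be $3,4,5,6$ on $a_1,b_1,a_2,b_2$, respectively, and $2$ elsewhere. The formula
\[
\psi=X\bigl((=3)\wedge X\bigl((=1)\,U\,\bigl((=4)\wedge X\bigl((=5)\wedge X((=2)\,U\,(=6))\bigr)\bigr)\bigr)\bigr)
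\]
says that the flow values after $s$ begin with a word in $3\,1^*\,4\,5\,2^*\,6$. Given two disjoint simple paths, label the four terminals by $\kappa$, the inner vertices of the $i$-th path by $i$, and all other vertices by $0$. The concatenation of the two paths, with $s$ and $t$ attached, then satisfies $\psi$. Conversely, let a flow and a path in $N(H,\kappa)$ satisfy $\psi$. The vertices with values $3,4,5$ lie in $H$, so $f(t)\geq 12$, and the vertex with value $6$ lies in $H$ too. The capacities force the vertices with values $6,5,4,3$ to be, in turn, $b_2,a_2,b_1,a_1$. The segments $3\,1^*\,4$ and $5\,2^*\,6$ share no value, hence no vertex, and neither uses the added edge. So $N(H,\kappa)\models\Af A\neg\psi$ iff the two paths do not exist.

For BFL, we use Wagner's criterion~\cite{Wag87}. Let $D$ be NP-complete, and call a tuple $x_1,\ldots,x_{2k}$ \emph{monotone} if $x_{j+1}\in D$ implies $x_j\in D$ for all $j<2k$. A problem is $\Theta_2^P$-hard if some polynomial-time map sends each monotone tuple, of any even length, to an instance that is positive iff an odd number of the $x_j$ are in $D$. Let $D$ be 3-colorability, and let $H_1,\ldots,H_{2k}$ be a monotone tuple of graphs as in the first paragraph. Take disjoint copies of the networks $N(H_j,3)$, with sources $s_j$. Add a new source $s$, vertices $r_1,\ldots,r_k$, and edges $\zug{s,r_i}$, $\zug{r_i,s_{2i-1}}$ and $\zug{r_i,s_{2i}}$, whose capacity is three times the total number of vertices in the graphs. The flows of the new network restrict to exactly the flows of $N(H_j,3)$, so $s_j$ satisfies $\chi$ iff $H_j$ is 3-colorable. The BFL formula
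\[
EX(EX\chi\wedge EX\neg\chi)
\]
thus holds at $s$ iff, for some $i$, exactly one of $H_{2i-1}$ and $H_{2i}$ is 3-colorable. For a monotone tuple, this happens iff the number of 3-colorable graphs is odd.
\end{proof}

\section{Discussion}

We have shown that the complexity of \bfls model checking follows from two elementary facts: the type of a finite path can be computed backwards, and a flow can be an arbitrary bounded labeling. We have not revisited the extensions, the conjunctive fragment, or the query-checking problem studied in~\cite{KV19}.

One variant seems to call for a different argument. The grammar of~\cite{KV19}, which we have followed, applies flow quantifiers to state formulas only. Some of the examples in Section~4.6 of that paper apply them to path formulas, so that the path is chosen before the flow. The truth of such a formula depends on the types of the path under all flows at once, and Lemma~\ref{types} does not cover it. It would be interesting to determine the model-checking complexity of this larger logic.

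\end{document}
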